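# Estimating the memory operator of a fractionally integrated curve time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The memory parameters and cointegrating spaces of a fractionally integrated curve time series are encoded in a self-adjoint operator $D$. We construct a closed-form semiparametric estimator of $D$ and prove that it converges at a dimension-free polynomial rate. The series may be stationary or not, and the number, spacing and multiplicities of its memory levels are unrestricted. Under further regularity the rate is $T^{-\beta/(2\beta+1+2w/\alpha)}$, where $\beta$ measures short-run smoothness, $w$ is the width of the range of memory, and the long-run covariance has eigenvalues $O(k^{-\alpha})$. This rate is minimax if $w<1/2$ and $w\le\beta$. For exponentially decaying eigenvalues we find the minimax rate for every $w$.

**MSC:** Primary 62M10; secondary 62R10, 62C20.

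**Keywords:** fractional cointegration, functional data, long memory operator, Lyapunov equation, minimax rate.

## 1. Introduction

Time series of curves are often strongly persistent, and different features of a curve persist to different degrees. Yield curves and age-specific mortality curves are familiar examples. One wants to know which degrees of memory are present, in which directions, and with what dimensions.

Most statistical work on this question assumes a finite-dimensional dominant subspace. This includes [3, 16] for I(1) curves and the work of Li, Robinson and Shang [13, 14, 15] on fractional integration. Seo and Shang [21] allow a nonstationary, a stationary long-memory and a short-memory component, the first two finite-dimensional and each with a single memory parameter. They leave open nonstationary cointegration, cointegration among stationary long-memory components, and further reductions of memory within a component. For vector series of fixed dimension, several memory levels can be separated by eigenanalysis [1, 5].

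All these configurations are cases of the model $Z_t=\Delta^{-D}X_t$, with $D$ an operator. Such models, including memory that varies continuously along the curve, have a developed probability theory [4, 7, 8]. Much less is known about estimation. Ruiz-Medina [20] proves consistency for a parametric family of memory operators, assuming stationarity, Gaussianity and commutation with the short-run spectrum. Durand and Roueff [8] prove consistent estimation of the best predictor of a stationary process by parametric contrasts. We know of no earlier rate or lower bound for an unknown memory operator in infinite dimensions.

We estimate $D$ itself, using the fact that the spectral density satisfies a differential equation that is linear in $D$. Our first theorem gives a polynomial rate for every bounded self-adjoint $D$, together with a two-sided bound in the operator order. It yields consistent estimators of the memory parameters, the cointegrating spaces and their codimensions, finite or infinite. This covers the estimation problem in all three cases left open in [21]. Two further theorems give a sharper rate and minimax lower bounds. They show that the scalar minimax rate $T^{-\beta/(2\beta+1)}$ of [9] is unattainable for curves.

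Section 2 fixes notation, Section 3 describes the model, and Section 4 presents the estimator and the main results. Section 5 concludes. The proofs are in the appendices.

## 2. Preliminaries

The observations lie in the real Hilbert space $\mathcal H=L^2[0,1]$, and operators act on its complexification. We write $\|\cdot\|$ for vector and operator norms, and $xy^*$ for the map $v\mapsto\langle v,y\rangle x$. A scalar also denotes the corresponding multiple of the identity. The real part of an operator is $\Re A=(A+\bar A)/2$, where $\bar Ax=\overline{A\bar x}$.

Inequalities between self-adjoint operators refer to quadratic forms, and $\pm A\le B$ means $-B\le A\le B$. For $B\ge0$ put $|x|_B=\|B^{1/2}x\|$. Then
$$\pm A\le B\quad\Longrightarrow\quad|\langle Ax,y\rangle|\le|x|_B|y|_B.\tag{2.1}$$
Spectral projections are written $1\{A\le d\}$. We set
$$\sigma_k(A)=\sup_{\dim V=k}\ \min_{x\in V,\ \|x\|=1}\langle Ax,x\rangle,$$
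which for a positive compact operator is its $k$-th largest eigenvalue.

Let $(1-z)^{-d}=\sum_{j\ge0}\pi_j(d)z^j$, and let $L$ be the lag operator. For bounded self-adjoint $D$, define $\Delta^{-D}=\sum_j\pi_j(D)L^j$. Its transfer function is $e^{\zeta(\lambda)D}$, where $\zeta(\lambda)=-\log(1-e^{-i\lambda})$. For $0<\lambda\le\pi$,
$$\zeta(\lambda)=-\log\left(2\sin\tfrac\lambda2\right)-\tfrac i2(\pi-\lambda),\qquad-\zeta'(\lambda)=\tfrac12\cot\tfrac\lambda2-\tfrac i2.$$

Fix $a<b$, $\beta>0$, $M\ge1$, $\lambda_0\in(0,1]$ and a nonnegative integer $r>b$. Put $w=b-a$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on the sample size $T$ or on the particular process satisfying the assumptions.

## 3. Fractionally cointegrated functional time series

**Assumption 1.** The observations $Z_1,\dots,Z_T$ satisfy the following.

(a) For a real self-adjoint operator $D$ with $a\le D\le b$,
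$$\Delta^rZ_t=\Delta^{r-D}\tilde X_t,\qquad t>r,$$
where $\tilde X_t=X_t$ for $t\ge1$ and $\mathbb E\|\tilde X_t\|^2\le M$ for $t\le0$.

(b) $X_t=\sum_{j\in\mathbb Z}\psi_j\varepsilon_{t-j}$ with $\sum_j\|\psi_j\|<\infty$. The $\varepsilon_t$ are i.i.d. and centered, with covariance $C_\varepsilon$ and $\mathbb E\|\varepsilon_t\|^4\le M$. The function $\Psi(\lambda)=\sum_j\psi_je^{-ij\lambda}$ satisfies $\|\Psi(\lambda)\|\le M$.

(c) The function $g=\Psi C_\varepsilon\Psi^*$ is continuously differentiable on $(0,\lambda_0]$, and there
$$\pm g'(\lambda)\le M\lambda^{\beta-1}g(\lambda).$$

Part (a) covers truncated and untruncated fractional integration, mixtures of the two, and polynomial trends of degree below $r$. The three-component model of [21] has $D=d_NP+d_SQ$, with mutually orthogonal finite-rank projections $P,Q$.

Part (c) bounds the logarithmic derivative of the spectral density of $\langle X_t,v\rangle$, uniformly in $v$. Let $\Omega=g(0)$ be the long-run covariance. Gronwall's inequality gives
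$$g(\lambda)\asymp\Omega,\qquad|\lambda|\le\lambda_0.\tag{3.1}$$

**Remark 3.1.** Condition (c) does not follow from summability of the $\psi_j$. It holds with $\beta=1$ in each of the following cases:

- $\psi_j=\phi_jA$ with scalars satisfying $\sum|j\phi_j|<\infty$ and $\sum\phi_j\ne0$. This is the form used for memory estimation in [14, 21].
- $X_t$ is a finite-dimensional ARMA process with nonsingular long-run covariance.
- $X_t$ is a functional ARMA process whose coefficients act boundedly on the Cameron–Martin space $\operatorname{ran}C_\varepsilon^{1/2}$, and whose two lag polynomials are invertible on that space at $z=1$.

Up to the factor $2\pi$, the pseudo-spectral density of $Z_t$ is $f=e^{\zeta D}ge^{\bar\zeta D}$. Define the memory of $\langle Z_t,v\rangle$ by
$$d(v)=\limsup_{\lambda\downarrow0}\frac{\log\langle f(\lambda)v,v\rangle}{2\log(1/\lambda)}.$$

**Proposition 3.1.** *Suppose that Assumption 1 holds and $\Omega$ is injective. For $v\neq0$, we have $d(v)\le d$ if and only if $v\in\operatorname{ran}1\{D\le d\}$.*

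Thus $D$ is identified, and knowing $D$ is the same as knowing the cointegrating spaces of all orders.

## 4. Statistical methods

### 4.1. Estimation of $D$

Differentiating $f$ gives
$$f'=\zeta'Df+\bar\zeta'fD+e^{\zeta D}g'e^{\bar\zeta D}.\tag{4.1}$$
The last term is relatively small near zero. We drop it and integrate against a kernel.

Fix a nonzero real taper $u\in C_c^\infty(0,1)$, and put $u_t=u(t/T)/(\sum_su(s/T)^2)^{1/2}$. Define
$$W(\lambda)=\sum_{t=r+1}^Tu_t\,\Delta^rZ_t\,e^{-it\lambda},\qquad\hat I[\varphi]=\int\varphi(\lambda)W(\lambda)W(\lambda)^*\,d\lambda.$$
Fix a nonnegative $K_0\in C_c^\infty(0,1)$ with $K_0\ge1$ on $[1/4,3/4]$. For a frequency band $[h_1,h]$ with $h_1\le h/2$, let
$$K(\lambda)=K_0\left(\frac{\log(h/\lambda)}{\log(h/h_1)}\right),\qquad\hat S=\hat I\left[\tfrac12K\cot\tfrac\lambda2\right],\quad\hat J=\hat I\left[\tfrac12K\right],\quad\hat V=\hat I[K'].\tag{4.2}$$

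Given a ridge parameter $\kappa>0$, set $\hat A=\hat S+\kappa-i\hat J$ and $\mathcal L(G)=G\hat A+\hat A^*G$. This Lyapunov map has the order-preserving inverse
$$\mathcal L^{-1}(R)=\int_0^\infty e^{-y\hat A^*}Re^{-y\hat A}\,dy.$$
Our estimator, and an operator that bounds its ridge bias, are
$$\hat D=r+\Re\,\mathcal L^{-1}\big(\hat V+2\kappa(a-r)\big),\qquad\hat G=\Re\,\mathcal L^{-1}(2\kappa).$$
We have $\hat D=a$ on the orthogonal complement of the differenced data. Computing $\hat D$ therefore requires one linear matrix equation of order at most $T$.

**Remark 4.1.** For a scalar series, $\hat D$ is a ratio of weighted periodogram averages, in the spirit of Robinson [19]. Differencing followed by tapering is used as in [11]. Apart from the phase term $\hat J$, the equation for $\hat D$ has the form that defines Helstrom's symmetric logarithmic derivative [10].

### 4.2. Decomposition of $\mathcal H$ and the memory parameters

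We measure error by $\|(\hat D-D)\Omega^{1/2}\|$. Some weight is needed in a uniform result, because $D$ cannot be learned in directions that the series does not visit.

**Theorem 4.1.** *Suppose that Assumption 1 holds. Choose $\nu\ge80(r-a)+14\beta$ and $0<\eta\le(2\nu+4\beta+8)^{-1}$. Set $h=T^{-\eta}$, $h_1=h^2$ and $\kappa=h^\nu$. With probability at least $1-CT^{-\eta\beta}$, we have $\|\hat D\|\le C$,*
$$\|(\hat D-D)\Omega^{1/2}\|+\|\hat G\Omega^{1/2}\|\le CT^{-\eta\beta},\tag{4.3}$$
*and*
$$\hat D-CT^{-\eta\beta}\le D\le\hat D+w\hat G+CT^{-\eta\beta}.\tag{4.4}$$

No relation between $D$ and $\Omega$ is assumed, and $D$ may have continuous spectrum. The exponent is small and has not been optimized. The first inequality in (4.4) is unweighted, so the estimator creates no spurious memory in any direction. This allows us to count components without a preliminary bound on their number.

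**Corollary 4.1.** *In the setting of Theorem 4.1, suppose that $\Omega$ is injective. The following hold in probability.*

(i) *$\hat Dx\to Dx$ for every $x$.*

(ii) *$1\{\hat D\le d\}x\to1\{D\le d\}x$ for every $x$ and every $d$ that is not an eigenvalue of $D$.*

(iii) *$\sigma_k(\hat D)\to\sigma_k(D)$ for every $k$.*

(iv) *For every $d$,*
$$\operatorname{rank}1\{\hat D>d+1/\log T\}\to q(d):=\operatorname{rank}1\{D>d\}\in\{0,1,\dots,\infty\}.$$

In the model of [21] with $d_S>0$, the two dimensions are $q_N=q(1/2)$ and $q_S=q(0)-q(1/2)$. The memory parameters are $d_N=\sigma_1(D)$ and $d_S=\sigma_{q_N+1}(D)$.

### 4.3. Optimal rates

**Assumption 2.** In addition to Assumption 1, the following hold.

(a) $|Dx|_\Omega\le M|x|_\Omega$ and $|e^{-s(D-a)}x|_\Omega\le M|x|_\Omega$ for all $x$ and all $s\ge0$.

(b) $\varepsilon_t=\sum_k\xi_{tk}c_k$, with deterministic $c_k\in\mathcal H$ and independent $\xi_{tk}$ having mean zero, variance one and $\mathbb E\exp(\xi_{tk}^2/M)\le2$.

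(c) $\sigma_k(\Omega)\le M\gamma_k$, where either $\gamma_k=k^{-\alpha}$ with $\alpha>1$ (case P), or $\gamma_k=\exp(-k^\alpha)$ with $\alpha>0$ (case E).

Part (a) says that $D$ and the semigroup $e^{-s(D-a)}$ are bounded on the Cameron–Martin space $\operatorname{ran}\Omega^{1/2}$. It holds if $D$ commutes with $\Omega$, or if $D-a$ has finite-dimensional range inside that space. It also holds if $D$ is multiplication by a smooth function exceeding $a$ and $\Omega$ is a Brownian or Matérn covariance.

Let $\mathcal P$ be the class of models satisfying Assumption 2, and put
$$\rho_T=\begin{cases}T^{-\beta/(2\beta+1+2w/\alpha)}&\text{in case P},\\[2pt]\big((\log T)^{1/\alpha}/T\big)^{\beta/(2\beta+1)}&\text{in case E}.\end{cases}$$

**Theorem 4.2.** *Let $q=1/\alpha$ in case P and $q=1/2$ in case E, and let $p=(1+q)/4$. Set $h=\rho_T^{1/\beta}$, $h_1=h/2$ and $\kappa=h^{2(r-a)+\beta/p}$. Then*
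$$\lim_{C\to\infty}\limsup_{T\to\infty}\ \sup_{\mathcal P}\ \mathbb P\big(\|(\hat D-D)\Omega^{1/2}\|>C\rho_T\big)=0.$$

**Corollary 4.2.** *In the setting of Theorem 4.2, let $D=\sum_{j=1}^nd_jP_j$ be a finite spectral decomposition, with projections of any rank. Take disjoint open intervals $I_j\ni d_j$, and let $\hat P_j=1\{\hat D\in I_j\}$. Then $\|(\hat P_j-P_j)\Omega^{1/2}\|=O_p(\rho_T)$.*

Call a sequence $\ell_T$ a *lower rate* if, for some $c>0$,
$$\liminf_{T\to\infty}\ \inf_{\tilde D}\ \sup_{\mathcal P}\ \mathbb P\big(\|(\tilde D-D)\Omega^{1/2}\|\ge c\ell_T\big)\ge\tfrac14,$$
where the infimum is over all estimators.

**Theorem 4.3.** *Let $M$ be sufficiently large, depending on $a,b,\alpha,\beta$.*

(i) *In case E, $\rho_T$ is a lower rate. In case P, $T^{-\beta/(2\beta+1+2v/\alpha)}$ is a lower rate whenever $0<v\le\min(w,\beta)$ and $v<1/2$.*

(ii) *In case P with $w\ge2\beta$, $T^{-\beta(4\alpha+1)/(4w)}$ is a lower rate.*

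*In particular, $\rho_T$ is the minimax rate in case E for every $w$, and in case P whenever $w<1/2$ and $w\le\beta$.*

**Remark 4.2.** At frequency $h$, about $h^{-2w/\alpha}$ weak but persistent components can be as large as the leading ones. The rate in case P balances the resulting variance $h^{-2w/\alpha}/(Th)$ against the squared bias $h^{2\beta}$.

**Remark 4.3.** If $\beta\ge1/2$, the sharp result covers every stationary long-memory class $0\le D\le b<1/2$, and every shift of such a class into the nonstationary range. In the remaining instances of case P our bounds do not match. Parts (i) and (ii) then show that the optimal exponent is at most $7/2$ times the exponent in $\rho_T$. In particular, it must tend to zero as $w/\alpha\to\infty$.

## 5. Conclusion

A single linear equation in smoothed periodograms recovers the memory structure of a curve time series. Neither finite dimensionality nor prior knowledge of stationarity is needed, and the estimator is minimax optimal in the regimes of Theorem 4.3. The exact rate in case P for $w\ge1/2$ or $w>\beta$ remains open. We have not studied data-driven tuning, limit distributions or finite-sample performance.

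## Appendix A: Mathematical appendix

Except in the proof of Proposition 3.1, we replace $(D,\hat D,a,b)$ by $(D-r,\hat D-r,a-r,b-r)$, so that $b<0$. Then $Y_t=\Delta^{-D}X_t$ is stationary, its transfer function $\Phi=e^{\zeta D}\Psi$ is bounded, and $\operatorname{tr}f\lesssim1$. We take $T$ large throughout.

Let $\varphi$ be any of the three weights in (4.2). It is supported in $[h_1,h]$, with $|\varphi|\lesssim h_1^{-1}$ and $|\varphi'|\lesssim h_1^{-2}$. Put $I[\varphi]=\int\varphi f$, and define $S,J,V$ accordingly. Integrating (4.1) against $K$ gives
$$V=D(S-iJ)+(S+iJ)D-B,\qquad B=\int Ke^{\zeta D}g'e^{\bar\zeta D}\,d\lambda.$$
Assumption 1(c) gives $\pm B\lesssim h^\beta S$.

Let $\delta=\mathcal L^{-1}(\hat V+2\kappa a)-D$ and $E=(\hat S-S)-i(\hat J-J)$. Then
$$\mathcal L(\delta)=R-2\kappa(D-a),\qquad R=-B+(\hat V-V)-DE-E^*D.\tag{A.1}$$
Since $\hat D-D=\Re\delta$ and $\Omega$ is real, it suffices to bound $\delta$. Write $\tilde S=\hat S+\kappa$, and note that $0\le\hat J\le h\tilde S$.

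We begin with three lemmas. The first is deterministic.

**Lemma A.1.** *Let $0<p<1/2$, $m>0$ and $\kappa=mh^{\beta/p}$. Suppose that*
$$\|\tilde S\|\le h^{-C_0}\kappa,\qquad\Omega\le C_0(\tilde S/m+h^{2\beta}).$$
*Let $G$ be bounded and self-adjoint, with*
$$\pm\mathcal L(G)\le C_0\{h^\beta s^{-p}(\tilde S+sm)+\kappa\}\quad\text{for all }s\in[\kappa/m,1].$$
*Then, for small $h$, $\|G\|\lesssim1$ and $\|G\Omega^{1/2}\|\lesssim h^\beta$, with constants depending also on $C_0$ and $p$.*

*Proof.* By scaling take $m=1$, so that $h^\beta=\kappa^p$. Since $\tilde S+s\ge\kappa^{1-p}s^p$, the term $\kappa$ in the last hypothesis is bounded by the term before it.

Let $s_k=4^k\kappa$ and $P_k=1\{s_k\le\tilde S<4s_k\}$ for $0\le k<n$. Here $n\lesssim\log(1/h)$ is chosen so that $\sum P_k=1$. Put $\omega_k=\max(1,s_k^{-p})$, and define
$$\|A\|_\star=\max_{k,l}\frac{\|P_kAP_l\|}{\omega_{k\wedge l}\sqrt{s_ks_l}}.$$
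Taking $s=\min(1,s_{k\wedge l})$ in the hypothesis and using (2.1), we get $\|\mathcal L(G)\|_\star\lesssim h^\beta$.

Let $\epsilon=\|G\tilde S+\tilde SG\|_\star$. The identity $G=\int_0^\infty e^{-y\tilde S}(G\tilde S+\tilde SG)e^{-y\tilde S}dy$ gives
$$\|P_kGP_l\|\le\epsilon\,\omega_{k\wedge l}\frac{\sqrt{s_ks_l}}{s_k+s_l}\le\epsilon\,\omega_{k\wedge l}2^{-|k-l|}.\tag{A.2}$$
We also have $\|P_j\hat JP_l\|\le4h\sqrt{s_js_l}$. Moreover,
$$\omega_{k\wedge j}2^{-|k-j|}\sqrt{s_j}\le\omega_k\sqrt{s_k}.$$
Indeed, equality holds for $j\ge k$, and $\omega_j\sqrt{s_j}$ increases with $j$.

Summing over $j$ in $P_kG\hat JP_l=\sum_jP_kGP_j\hat JP_l$ now shows that $\|G\hat J\|_\star=\|\hat JG\|_\star\le4hn\epsilon$. Hence $\epsilon\le Ch^\beta+8hn\epsilon$, and so $\epsilon\lesssim h^\beta$.

Put $\Lambda=\sum_l\omega_lP_l$. Since $\omega_{k\wedge l}\le2^{2p|k-l|}\omega_l$ and $2p<1$, Schur's test and (A.2) give $\|G\Lambda^{-1}\|\lesssim h^\beta$. As $\|\Lambda\|\le h^{-\beta}$, the first claim follows.

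For the second, write $\Lambda=\Lambda_-+\Lambda_+$ according as $s_l<1$ or $s_l\ge1$. Then $\|\Lambda_+\Omega^{1/2}\|\lesssim1$, and
$$\Lambda_-\Omega\Lambda_-\le C_0(\Lambda_-\tilde S\Lambda_-+h^{2\beta}\Lambda_-^2)\le5C_0.$$
Thus $\|\Lambda\Omega^{1/2}\|\lesssim1$. ∎

Let $\mathcal B=\{\omega:h_1/2\le|\omega|\le2h\}$. Let $Y_t^\circ$ be obtained from $\varepsilon_t$ with transfer function $1_{\mathcal B}\Phi$. Define $W^\circ$ and $I^\circ$ like $W$ and $\hat I$, with $Y_t^\circ$ in place of $\Delta^rZ_t$.

**Lemma A.2.** *Suppose that Assumption 1 holds and $Th_1\ge T^c$ for some $c>0$. Then:*

(a) *$\mathbb E\|\hat I[\varphi]-I^\circ[\varphi]\|=O(T^{-\ell})$ for every $\ell$;*

(b) *$\pm(\mathbb EI^\circ[\varphi]-I[\varphi])\lesssim(Th_1^2)^{-1}\int_{\mathcal B}f$;*

(c) *$\mathbb E\|I^\circ[\varphi]-\mathbb EI^\circ[\varphi]\|_{\rm HS}^2\lesssim(Th_1^2)^{-1}$.*

*Proof.* Let $\hat u(\omega)=\sum_tu_te^{-it\omega}$. Then $\int_{-\pi}^\pi|\hat u|^2=2\pi$, and summation by parts gives
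$$|\hat u(\omega)|\le C_\ell T^{1/2}(1+T|\omega|)^{-\ell},\qquad|\omega|\le\pi.\tag{A.3}$$

(a) Put $v_t=\Delta^rZ_t-Y_t$. For $t\asymp T$ and fixed $k$,
$$\Delta^kv_t=\sum_{j\ge t}\pi_j(D-k)(\tilde X_{t-j}-X_{t-j}).$$
This is $O(T^{-k})$ in $L^2$, because $\|\pi_j(D-k)\|\lesssim j^{b-k-1}$ and $b<0$. By the Leibniz rule, $\Delta^\ell(u_tv_t)=O(T^{-1/2-\ell})$ in $L^2$. Summing by parts $\ell$ times gives
$$\sum_tu_tv_te^{-it\lambda}=O\big(T^{1/2}(Th_1)^{-\ell}\big)\quad\text{in }L^2,$$
uniformly for $\lambda\in[h_1,h]$.

The tapered transform of $Y-Y^\circ$ has second moment $(2\pi)^{-1}\int_{\mathcal B^c}|\hat u(\lambda-\omega)|^2\operatorname{tr}f(\omega)\,d\omega$. By (A.3), this is also smaller than every power of $T$. Since $\mathbb E\|W^\circ(\lambda)\|^2\lesssim1$, the Cauchy–Schwarz inequality gives (a).

(b) We have $\mathbb EI^\circ[\varphi]=\int_{\mathcal B}\varphi_Tf$, where $\varphi_T=\varphi*|\hat u|^2/(2\pi)$. By (A.3), $|\varphi_T-\varphi|\lesssim\|\varphi'\|_\infty/T$.

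(c) Write $W^\circ(\lambda)=\sum_sA_s(\lambda)\varepsilon_s$, where
$$A_s(\lambda)=\frac1{2\pi}\int_{\mathcal B}\hat u(\lambda-\omega)\Phi(\omega)e^{-is\omega}\,d\omega.$$
By (A.3), $\|A_s(\lambda)\|^2\lesssim1/T$. By Parseval's identity, $\sum_s\|A_s(\lambda)x\|^2\lesssim\|x\|^2$.

Expand $I^\circ[\varphi]$ as a double sum over $s,s'$. The diagonal terms are independent. Their total variance is at most
$$Ch_1^{-2}\sup_\lambda\mathbb E\sum_s\|A_s(\lambda)\varepsilon_0\|^4\lesssim(Th_1^2)^{-1}.$$
Off-diagonal terms belonging to different unordered pairs are orthogonal. With $W^\bullet$ an independent copy of $W^\circ$, their sum therefore has second moment at most
$$2\,\mathbb E\Big\|\int\varphi\,W^\circ W^{\bullet*}\Big\|_{\rm HS}^2=2\iint\varphi(\lambda)\varphi(\lambda')\,\big|\mathbb E\langle W^\circ(\lambda),W^\circ(\lambda')\rangle\big|^2\,d\lambda\,d\lambda'.$$
By (A.3), the inner expectation is $O((1+T|\lambda-\lambda'|)^{-2})$. This proves (c). ∎

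When $D$ and $\Omega$ are unrelated, a direction can be prominent in $\Omega$ and almost absent from $f(\lambda)$ at a given frequency. The next lemma shows that a wide band still detects it.

**Lemma A.3.** *Under Assumption 1, if $h_1=h^2$ and $h$ is small, then*
$$\Omega\lesssim h^{-80|a|-10\beta}S+h^{2\beta}.$$

*Proof.* Fix $x$. Let $F(z)=\Omega^{1/2}e^{zD}x$, $\tau=\log(1/h)$ and $z(y)=\bar\zeta(e^{-y})$. The function $F$ is entire, and $\|F(z)\|\lesssim e^{|a||z|}\|x\|$. By (3.1),
$$\int_{5\tau/4}^{7\tau/4}\|F(z(y))\|^2\,dy\lesssim|x|_S^2.$$
On this interval $|z(y)|\le2\tau$, and $\operatorname{Re}z(y)$ has derivative at least $1/2$.

Let $n=\lceil(8|a|+\beta)\tau\rceil$. Divide the interval into $2n$ equal parts, and minimize $\|F(z(y))\|$ on every second part. This gives points $z_1,\dots,z_n$ with
$$\|F(z_j)\|\lesssim|x|_S,\qquad|z_i-z_j|\ge|i-j|\tau/(8n).$$
The Lagrange polynomials $l_j$ of these nodes satisfy
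$$\sum_j|l_j(0)|\le\sum_j\frac{(16n)^{n-1}}{(j-1)!\,(n-j)!}=\frac{(32n)^{n-1}}{(n-1)!}\le e^{5n}.$$
Hermite's remainder formula reads
$$F(0)-\sum_jl_j(0)F(z_j)=\frac1{2\pi i}\oint_{|z|=8\tau}\prod_j\frac{-z_j}{z-z_j}\ \frac{F(z)}z\,dz.$$
The right side has norm at most $C3^{-n}e^{8|a|\tau}\|x\|\lesssim h^\beta\|x\|$. Hence
$$|x|_\Omega=\|F(0)\|\lesssim h^{-40|a|-5\beta}|x|_S+h^\beta\|x\|.\qquad∎$$

### Proofs of the main results

**Proof of Proposition 3.1.** Let $E_s=1\{D\le s\}$, and let $d_*$ be the least $s$ with $E_sv=v$. By (3.1), $\langle f(\lambda)v,v\rangle\asymp\|\Omega^{1/2}e^{\bar\zeta D}v\|^2$. Hence $d(v)\le d_*$.

Suppose that $d(v)<d_*$. Write $\bar\zeta=y+i(\pi-\lambda)/2$. Replacing $\bar\zeta$ by $y+i\pi/2$ changes $e^{\bar\zeta D}v$ by $O(e^{y(d_*-1)})$. So there is $d'<d_*$ such that, for every $x$ and as $y\to\infty$,
$$\int e^{ys}\,d\mu_x(s)=O(e^{yd'}),\qquad d\mu_x(s)=e^{i\pi s/2}\,d\langle E_sv,\Omega^{1/2}x\rangle.$$
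Taking the Laplace transform in $y$ shows that $\int(z-s)^{-1}d\mu_x(s)$ extends analytically to $\operatorname{Re}z>d'$. By Stieltjes inversion, $\mu_x$ vanishes on $(d',\infty)$. Since $\Omega^{1/2}$ has dense range, $E_{d'}v=v$. This contradicts the definition of $d_*$. ∎

**Proof of Theorem 4.1.** By Lemma A.2 and the choice of $\eta$,
$$\mathbb E\|\hat I[\varphi]-I[\varphi]\|\lesssim T^{-1/2}h^{-4}\le\kappa h^{2\beta}.$$
With probability at least $1-Ch^\beta$, all three errors are therefore at most $\kappa h^\beta$. On this event $\tilde S\asymp S+\kappa$, and (A.1) gives $\pm R\lesssim h^\beta\tilde S$.

Take $p=1/4$ and $m=h^{\nu-4\beta}$. Lemma A.3 gives $\Omega\lesssim\tilde S/m+h^{2\beta}$, and $\|\tilde S\|\lesssim\log(1/h)$. Lemma A.1 thus applies to both $\delta$ and $\mathcal L^{-1}(2\kappa)$. This proves the bound on $\|\hat D\|$ and (4.3).

Finally, $\mathcal L(1)=2\tilde S$ and $\mathcal L^{-1}$ preserves order. Therefore
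$$\pm\mathcal L^{-1}(R)\lesssim h^\beta,\qquad0\le\mathcal L^{-1}(2\kappa(D-a))\le w\,\mathcal L^{-1}(2\kappa).$$
Substituting in (A.1) and taking real parts gives (4.4). ∎

**Proof of Corollary 4.1.** Part (i) follows from (4.3), the bound on $\|\hat D\|$ and the density of $\operatorname{ran}\Omega^{1/2}$.

Every subsequence then has a further subsequence along which $\hat D\to D$ strongly, almost surely. Strong convergence of self-adjoint operators implies strong convergence of spectral projections on intervals whose endpoints are not eigenvalues of the limit [18, Theorem VIII.24]. This gives (ii).

By (4.4), $\sigma_k(\hat D)\le\sigma_k(D)+Ch^\beta$ for all $k$, with probability tending to one. Convergence in (i) is uniform on the unit sphere of each finite-dimensional subspace, which gives the opposite inequality in the limit. This proves (iii).

For (iv), note that $q(d)\ge k$ if and only if $\sigma_k(D)>d$. Since $h^\beta=o(1/\log T)$, the upper bound on $\sigma_k(\hat D)$ excludes overestimation. By (iii), the estimate is at least any given finite $k\le q(d)$, with probability tending to one. ∎

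**Proof of Theorem 4.2.** Put $\Sigma=h^{-D}\Omega h^{-D}$ and $m=h^{-2a}$, so that $\kappa=mh^{\beta/p}$.

*Step 1: population bounds.* Assumption 2(a) and the exponential series give $|e^{zD}x|_\Omega\le e^{C|z|}|x|_\Omega$. On $\mathcal B$ we have $|\zeta+\log h|\lesssim1$. Using (3.1) and both parts of Assumption 2(a), we obtain
$$f\asymp\Sigma\ \text{ on }\mathcal B,\qquad S\asymp\Sigma,\qquad|Dx|_\Sigma\lesssim|x|_\Sigma,\qquad\Omega\lesssim\Sigma/m.\tag{A.4}$$

For $s_0:=h^{\beta/p}\le s\le1$, let $\Sigma_s=\Sigma+sm$. Define $\mathcal N(s)=\operatorname{tr}(\Sigma\Sigma_s^{-1})$, the effective dimension familiar from ridge regression [2]. Since $\sigma_k(\Sigma/m)\le Mh^{-2w}\gamma_k$,
$$\mathcal N(s)\le\sum_k\min(1,Mh^{-2w}\gamma_k/s).$$
The sum is $O(h^{-2w/\alpha}s^{-1/\alpha})$ in case P and $O((\log T)^{1/\alpha}s^{-1/2})$ in case E. By the choice of $h$, both cases give
$$\mathcal N(s)/(Th)\lesssim h^{2\beta}s^{-q}\le1.\tag{A.5}$$

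*Step 2: fluctuations.* We use the following consequence of [12, Theorem 3.1]. Let $\mathcal A=-\mathcal A$ be a set of matrices, and let $\xi$ have independent, centered, uniformly sub-Gaussian entries of unit variance. Then
$$\mathbb E\sup_{A\in\mathcal A}\big|\|A\xi\|^2-\mathbb E\|A\xi\|^2\big|\lesssim\Gamma\Big(\Gamma+\sup_{A\in\mathcal A}\|A\|_{\rm HS}\Big),$$
where $\Gamma$ is Talagrand's $\gamma_2$-functional of $\mathcal A$ in operator norm. Finite subsets and finite sections extend the bound to Hilbert–Schmidt operators.

Splitting $K'$ into positive and negative parts, we may assume here that $0\le\varphi\lesssim1/h$. Let $A_x$ map $(\xi_{tk})$ to the function $\varphi^{1/2}\langle W^\circ(\cdot),x\rangle\in L^2$. Then $\|A_x\xi\|^2=\langle I^\circ[\varphi]x,x\rangle$. Parseval's identity and (A.4) give
$$\|A_x\|_{\rm HS}^2\lesssim|x|_\Sigma^2,\qquad\|A_x\|^2\lesssim\|\varphi\|_\infty\max_tu_t^2\,\sup_{\mathcal B}\langle fx,x\rangle\lesssim\frac{|x|_\Sigma^2}{Th}.$$

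Take $\mathcal A=\{A_x:|x|_{\Sigma_s}\le1\}$. The map $x\mapsto A_x$ is real-linear. The ellipsoid $\{\Sigma^{1/2}x:|x|_{\Sigma_s}\le1\}$ has Gaussian width $O(\mathcal N(s)^{1/2})$. By the majorizing measure theorem [22], its $\gamma_2$-functional is at most a constant times that width. Thus $\Gamma^2\lesssim\mathcal N(s)/(Th)$.

Let $e(s)$ be the largest of the three norms
$$\big\|\Sigma_s^{-1/2}(\hat I[\varphi]-I[\varphi])\Sigma_s^{-1/2}\big\|.$$
Parts (a) and (b) of Lemma A.2 contribute $O(1/(Th))=O(h^{2\beta})$ to its mean. Together with (A.5), this gives
$$\mathbb E\,e(s)\lesssim h^\beta s^{-q/2}.$$
The function $e$ is nonincreasing, and $p>q/2$. Summing over the points $2^js_0\le1$ yields
$$\mathbb E\sup_{s_0\le s\le1}s^pe(s)\lesssim h^\beta,\qquad\mathbb E\,e(s_0)\to0.$$

*Step 3: conclusion.* By Markov's inequality and (A.4), the following hold with probability as close to one as desired, uniformly over $\mathcal P$, for a suitable $C$:
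$$\tilde S\asymp\Sigma+\kappa,\qquad e(s)\le Ch^\beta s^{-p}\quad(s_0\le s\le1).$$
Since $|Dx|_{\Sigma_s}\lesssim|x|_{\Sigma_s}$, (A.1) then gives
$$|\langle Rx,x\rangle|\lesssim(h^\beta+e(s))|x|_{\Sigma_s}^2\lesssim h^\beta s^{-p}|x|_{\tilde S+sm}^2.$$
Also $\Omega\lesssim\tilde S/m$ and $\|\tilde S\|\lesssim1$. Lemma A.1 gives $\|\delta\Omega^{1/2}\|\lesssim h^\beta=\rho_T$. ∎

**Proof of Corollary 4.2.** Each $P_i$ is a polynomial in $D$, so $P_i\Omega P_i$ is bounded by a multiple of $\Omega$. Hence
$$\|(\hat D-d_i)P_i\Omega^{1/2}\|=\|(\hat D-D)P_i\Omega^{1/2}\|=O_p(\rho_T).$$
The spectral theorem gives $\|(1-\hat P_i)P_i\Omega^{1/2}\|=O_p(\rho_T)$. Now use
$$\hat P_j-P_j=\sum_{i\ne j}\hat P_j(1-\hat P_i)P_i-(1-\hat P_j)P_j.\qquad∎$$

## Appendix B: Lower bounds

We keep the normalization $b<0$. All the models below are Gaussian, have $\tilde X=X$, and live on the span of orthonormal vectors $e_0,\dots,e_k$. Off this span we set $D=a$. Vectors $\theta\in\mathbb R^k$ are identified with elements of the span of $e_1,\dots,e_k$.

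We specify a stationary series $U_t=\Delta^{-D}X_t$ and let $Z$ be its $r$-fold partial sum. It suffices to prove the bounds for estimators based on $U_1,\dots,U_T$.

Fix a smooth even $\chi:\mathbb R\to[0,1]$, equal to one on $[-1/2,1/2]$ and zero outside $[-1,1]$. Write $\chi_h(\lambda)=\chi(\lambda/h)$. Differentiating $g$ shows that Assumption 1(c) holds for large $M$ if
$$\Psi(\lambda)C_\varepsilon^{1/2}=\Lambda N(\lambda),\qquad\Lambda\text{ constant},\qquad\|N^{-1}N'\|\lesssim\lambda^{\beta-1}.\tag{B.1}$$

### B.1. Proof of Theorem 4.3(i)

*The models.* In case P, take $h=T^{-1/(2\beta+1+2v/\alpha)}$. In case E, take $h=\rho_T^{1/\beta}$ and fix any $v$ satisfying the stated restrictions. Let $k$ be the largest integer with $\gamma_{k+1}\ge h^{2v}$. In both cases $k\asymp Th^{2\beta+1}\to\infty$. Put
$$D_0=\operatorname{diag}(a,(a+v)I_k),\qquad C_\varepsilon=\operatorname{diag}(1,h^{2v}I_k).$$
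The trace of $C_\varepsilon$ is at most $1+\sum_j\gamma_j$.

Let $\vartheta=ch^\beta$ with $c\le1$. For $\|\theta\|=\vartheta$, put $\Xi=e_0\theta^*-\theta e_0^*$. Let $U$ have transfer function $e^{\chi_h\Xi}e^{\zeta D_0}$. Thus only the low frequencies are rotated. This model has
$$D_\theta=e^\Xi D_0e^{-\Xi},\qquad\Psi_\theta=e^\Xi e^{-\zeta D_0}e^{(\chi_h-1)\Xi}e^{\zeta D_0},\qquad\Omega_\theta=e^\Xi C_\varepsilon e^{-\Xi}.$$
The function $\Psi_\theta$ is smooth and periodic, with $\|\Psi_\theta\|\le\exp(C\vartheta h^{-v})\lesssim1$. The operators $D_\theta$ and $\Omega_\theta$ commute.

To check (B.1), take $\Lambda=e^\Xi C_\varepsilon^{1/2}$ and $N=e^H$, where
$$H=(\chi_h-1)(\varrho\,e_0\theta^*-\varrho^{-1}\theta e_0^*),\qquad\varrho=h^ve^{v\zeta}.$$
We have $H=0$ for $\lambda\le h/2$, and $|\varrho|\asymp(h/\lambda)^v$. Since $v\le\beta$, it follows that $\|H\|+\lambda\|H'\|\lesssim\lambda^\beta$. All these models therefore belong to $\mathcal P$.

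*Separation.* Direct calculation gives
$$\|\Omega_\theta^{-1/2}e_0\|^2=\cos^2\vartheta+h^{-2v}\sin^2\vartheta\le2,$$
$$(D_\theta-a)e_0=v\big(\sin^2\vartheta\ e_0+\sin\vartheta\cos\vartheta\ \theta/\vartheta\big).$$
By a volume argument, the sphere $\|\theta\|=\vartheta$ contains at least $2^{k-1}$ points at mutual distance at least $\vartheta/2$. An estimator whose loss is below a small multiple of $\vartheta$ identifies $\theta$ among these points.

*Information.* Let $\mathbb P_0$ be the law for $\theta=0$. Put $F=e^{\zeta D_0}C_\varepsilon^{1/2}$ and $Q=F^{-1}e^{\chi_h\Xi}F$. Then $f_0=FF^*$ and $f_\theta=FQQ^*F^*$.

Let $\Theta(x)=x-1-\log x$, which is convex and nonnegative. Since $\det Q=1$,
$$\operatorname{tr}\Theta(QQ^*)=\sin^2(\chi_h\vartheta)\,(|\varrho|^2+|\varrho|^{-2}-2)\lesssim\vartheta^2(h/|\lambda|)^{2v}\,1\{|\lambda|\le h\}.\tag{B.2}$$

Let $\mathcal V\subset L^2(d\lambda/2\pi;\mathbb C^{k+1})$ consist of the functions $y(\lambda)=F(\lambda)^*\sum_{t=1}^Tx_te^{-it\lambda}$. We claim the Nikolskii-type inequality
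$$\|y(\lambda)\|^2\lesssim T\|y\|_{L^2}^2,\qquad y\in\mathcal V.\tag{B.3}$$
The squared modulus of each coordinate has the form $G(z)=|1-z|^{2s}|P(z)|^2$ at $z=e^{-i\lambda}$, with $s\in\{-a,-a-v\}$ positive and $\deg P\le T$. Both $G(z)$ and $|z|^{2(T+s)}G(1/z)$ are subharmonic. So the mean of $G$ on any circle $|z|=R\le1+1/T$ is at most a constant times its mean on the unit circle. The sub-mean inequality on a disc of radius $1/T$ proves (B.3).

Let $\mu_j$ be the generalized eigenvalues of the covariance matrix of $(U_1,\dots,U_T)$ under $\mathbb P_\theta$, relative to that under $\mathbb P_0$. The eigenvectors give an orthonormal basis $y_j$ of $\mathcal V$ with $\mu_j=\langle QQ^*y_j,y_j\rangle_{L^2}$. By (B.3), $\sum_jy_j(\lambda)y_j(\lambda)^*\lesssim T$.

We apply Jensen's inequality, as in the usual proof of Berezin's trace inequality, and then (B.2):
$$2\,\mathrm{KL}(\mathbb P_\theta,\mathbb P_0)=\sum_j\Theta(\mu_j)\le\sum_j\langle\Theta(QQ^*)y_j,y_j\rangle_{L^2}\lesssim T\int\operatorname{tr}\Theta(QQ^*)\,d\lambda\lesssim Th\vartheta^2.$$
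The last step uses $v<1/2$. The divergence is thus $O(c^2k)$. For small $c$, Fano's inequality [23] shows that every rule for identifying $\theta$ has maximal error probability at least $1/2$. Hence $h^\beta$ is a lower rate. ∎

### B.2. Proof of Theorem 4.3(ii)

Here many weak, highly persistent components conceal a change in the memory of a strong one. Put
$$k=4T,\qquad\gamma=(k+1)^{-\alpha},\qquad h^{2w}=c\gamma^2T^{-1/2},\qquad\mu_0=0,\quad\mu_1=h^\beta.$$
Then $\mu_1\asymp T^{-\beta(4\alpha+1)/(4w)}$. Since $w\ge2\beta$, we have $\gamma=o(\mu_1)$.

*The models.* For $j=0,1$, let
$$\phi_j=h^{\mu_j}\exp\{\mu_j(\chi_h-1)(\zeta+\log h)\}.$$
This function is smooth and periodic, with $|\phi_j|\asymp1$ and $|\phi_j'|\lesssim|\lambda|^{\beta-1}$.

From independent standard Gaussian noises, form a scalar series $y_t$ with transfer function $e^{(a+\mu_j)\zeta}\phi_j$, and a series $z_t\in\mathbb R^k$ with transfer function $\sqrt\gamma\,e^{b\zeta}I_k$. Set
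$$U_t=(y_t+\theta^*z_t)e_0+z_t.$$

Suppose that $\|\theta\|^2\le\gamma$. Put
$$n=\frac{e_0-\theta}{\sqrt{1+\|\theta\|^2}},\qquad P=1-nn^*,\qquad\iota(x)=(\theta^*x)e_0+x,\qquad\theta'=\frac\theta{1+\|\theta\|^2}.$$
Then $\iota$ maps into $\operatorname{ran}P$, and $Pe_0=\iota(\theta')$.

Take $D=(a+\mu_j)nn^*+bP$ and $C_\varepsilon=\operatorname{diag}(1,\gamma I_k)$. The factorization in (B.1) holds with
$$\Lambda(x_0,x)=\langle e_0,n\rangle x_0n+\sqrt\gamma\,\iota(x),\qquad N=\begin{pmatrix}\phi_j&0\\\gamma^{-1/2}\theta'e^{-(w-\mu_j)\zeta}\phi_j&I_k\end{pmatrix}.$$
Both $N$ and $N^{-1}$ are bounded. Since $w-\mu_j\ge\beta$, we have $\|N'\|\lesssim\lambda^{\beta-1}$. The transfer function $\Psi$ is bounded and has summable coefficients, and $\operatorname{tr}C_\varepsilon\lesssim1$. Finally, $\Omega$ commutes with $D$, and $\Omega\asymp nn^*+\gamma P$.

The model is therefore in $\mathcal P$, and
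$$\|\Omega^{-1/2}e_0\|\lesssim1,\qquad\langle De_0,e_0\rangle=a+\mu_j+O(\gamma).$$
Thus an estimator whose loss is below a small multiple of $\mu_1$ identifies $j$.

*Information.* Give $\theta$ the prior $N(0,\gamma I_k/(2k))$. Then $\|\theta\|^2\le\gamma$ with probability tending to one. The law of the $T\times k$ matrix $\mathbf z$ with rows $z_t^*$ does not depend on $j$. Given $\mathbf z$, the $e_0$-coordinates of the sample are centered Gaussian with covariance
$$C_j=\Gamma_j+\frac\gamma{2k}\mathbf z\mathbf z^*,$$
where $\Gamma_j$ is the covariance of $(y_1,\dots,y_T)$.

Let $\Gamma_b$ be the Toeplitz matrix with symbol $|e^{b\zeta}|^2$. The least singular value of a standard Gaussian $T\times k$ matrix exceeds $\sqrt k-\sqrt T-x$ with probability at least $1-e^{-x^2/2}$ [6, Theorem II.13]. Hence, with probability tending to one,
$$\mathbf z\mathbf z^*\ge\gamma T\,\Gamma_b/2,\qquad C_0\ge\gamma^2\Gamma_b/16.$$

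The symbols of $\Gamma_0$ and $\Gamma_1$ agree for $|\lambda|\ge h$. For $|\lambda|<h$, their absolute difference divided by $|e^{b\zeta}|^2$ is at most
$$C|\lambda|^{2w}(h/|\lambda|)^{2\mu_1}\le Ch^{2w}.$$
On the preceding event, therefore,
$$\pm(C_1-C_0)\lesssim h^{2w}\gamma^{-2}C_0=cT^{-1/2}C_0.$$

The conditional Kullback–Leibler divergence is then $O(c^2)$. For small $c$, Pinsker's inequality [17] bounds the total variation distance between the two mixtures by $1/4+o(1)$. Every test of $j$ has error probability at least $3/8-o(1)$ under one of them. Hence $\mu_1$ is a lower rate. ∎
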